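# A short proof of Rosales's rigidity theorem for weighted stable sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosales proved that, in certain weighted manifolds with convex boundary and a parallel vector field $X$, the parabolic boundary of a stable set is either tangent to $X$ or totally geodesic. We give a short proof that uses only compactly supported test functions. We translate along $X$ and restore the volume with one fixed bump function. The two deformations are exactly orthogonal for the shifted index form, so no curvature term has to be estimated or proved integrable. The same lemma, with two measures interchanged, settles the tangent case.

## 1. Introduction

### Setting

Let $(M,g)$ be a Riemannian manifold, possibly with smooth boundary, with Levi-Civita connection $D$ and smooth weight $f=e^\psi$. Put $\mathrm{Ric}_f=\mathrm{Ric}-D^2\psi$. Let $\nu$ be the inner unit normal of $\partial M$, and let $\mathrm{II}(Y,Z)=-\langle D_Y\nu,Z\rangle$. We assume throughout:

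**(H)** $\mathrm{II}\ge 0$, and there are $c>0$ and a unit parallel field $X$, tangent to $\partial M$, with
$$
\mathrm{Ric}_f(X,\cdot)=c\langle X,\cdot\rangle,\qquad \mathrm{Ric}_f(Y,Y)\ge c|Y|^2\quad\text{for } Y\perp X .
$$
The form $\mathrm{Ric}_f-cg$ annihilates $X$ and is nonnegative on $X^\perp$, so $\mathrm{Ric}_f\ge cg$.

Let $\Sigma$ be a nonempty smooth hypersurface with unit normal $N$ and $\partial\Sigma=\Sigma\cap\partial M$. Write $AY=D_YN$ for its shape operator and $h=\operatorname{tr}A+\langle D\psi,N\rangle$ for its weighted mean curvature. The operators $\nabla$, $\Delta$ and $\Delta_f=\Delta+\langle\nabla\psi,\nabla\,\cdot\,\rangle$ are those of $\Sigma$. The weighted measures on $\Sigma$ and $\partial\Sigma$ are $da_f$ and $dl_f$. Functions in $C_c^\infty(\Sigma)$ need not vanish on $\partial\Sigma$, and *mean zero* always refers to $da_f$.

The hypersurface $\Sigma$ is **stable** if $h$ is constant, $\Sigma$ meets $\partial M$ orthogonally, and every mean-zero $u\in C_c^\infty(\Sigma)$ satisfies
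$$
I(u):=\int_\Sigma\Big(|\nabla u|^2-\big(|A|^2+\mathrm{Ric}_f(N,N)\big)u^2\Big)da_f-\int_{\partial\Sigma}\mathrm{II}(N,N)\,u^2\,dl_f\ \ge 0 .
$$

It is **parabolic** if its compact subsets have zero weighted capacity. Equivalently, there are $\eta_k\in C_c^\infty(\Sigma)$ with
$$
0\le\eta_k\le1,\qquad \eta_k=1\text{ on any given compact set for large }k,\qquad \int|\nabla\eta_k|^2da_f\to0. \tag{1}
$$

**Theorem 1.** *Assume (H), and let $\Sigma$ be stable and parabolic. Then either $X$ is tangent to $\Sigma$, or*
$$
A=0\ \text{ and }\ \mathrm{Ric}_f(N,N)=c\ \text{ on }\Sigma,\qquad \mathrm{II}(N,N)=0\ \text{ on }\partial\Sigma. \tag{2}
$$

This contains the main theorem of Rosales [9, Theorem 3.3]. There $M$ is complete, and $\Sigma$ is the regular part of the interior boundary $\Sigma\cup\Sigma_0$ of a weighted stable open set of finite weighted perimeter, where $\Sigma_0$ is a closed singular set of zero area. Such a $\Sigma$ is stable in the above sense by the first and second variation formulas. This standard step is where the earlier proofs also begin, and we recall it in the appendix. Theorem 1 does not assume that $\Sigma$ is complete, connected or of finite area. In particular, the singular set plays no further role.

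### Earlier proofs

Put $\varphi=\langle X,N\rangle$. The earlier arguments test stability with $\varphi+\text{constant}$.

McGonagle and Ross [6] treated smooth complete hypersurfaces in Gauss space, and Alencar and Rocha [1] extended this to shrinking Ricci solitons. Both assume finite weighted area and empty boundary. They multiply $\varphi+\text{constant}$ by a cutoff. This produces a curvature cross term, which they integrate by parts, estimate using $|\nabla\varphi|\le|A|$, and absorb.

Rosales allowed singularities and a free boundary, first in Euclidean half-spaces and slabs [8] and then in general [9]. The proof in [9] is the only one I know in full generality. Besides the equations for $\varphi$, it requires four steps:

1. Extend the stability inequality to functions without compact support, and prove that $|A|^2+\mathrm{Ric}_f(N,N)$ and $\mathrm{II}(N,N)$ are integrable. This is [9, Proposition 2.7], whose proof is referred to [8, Proposition 4.2].
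2. Extend Green's identity to such functions, by a second approximation argument [8, Lemma 2.4].
3. Check that the test function lies in $H^1$ and has integrable Laplacian and normal derivative.
4. Evaluate the index form, using step 2 to cancel the cross terms.

### What is new

Lemma 2 below, whose proof takes a few lines, replaces all four steps. It also avoids the absorption estimate of [1, 6]. The idea is to use the test function
$$
\eta_k\varphi-m_kw,
$$
where $w$ has compact support and **stays fixed** as $k\to\infty$. Once $\eta_k=1$ near the support of $w$, the cross term is exactly zero. The only global information needed about $\varphi$ is $|\varphi|\le 1$.

Section 2 contains the entire proof of Theorem 1. Section 3 is a supplement, showing with the same lemma that (2) also holds in the tangent case.

The other ingredients are known. Lemma 3 is the weak form of [9, Lemma 3.1], whose interior equation goes back to Colding and Minicozzi [4]; we prove it directly. The cutoff identity in Lemma 2 is standard and appears, for example, in [6]. Behind Lemma 2 lies the familiar principle that stability under one linear constraint leaves room for only one negative direction [2].

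## 2. Proof of Theorem 1

Define a nonnegative Radon measure on $\Sigma$ by
$$
\mu=q\,da_f+\mathrm{II}(N,N)\,dl_f,\qquad q=|A|^2+\big(\mathrm{Ric}_f(N,N)-c\big).
$$
All the terms are continuous and nonnegative, so (2) says exactly that $\mu=0$. The stability inequality reads
$$
\int|\nabla u|^2da_f\ \ge\ \int u^2d\mu+c\int u^2da_f\qquad\text{for mean-zero }u\in C_c^\infty(\Sigma). \tag{3}
$$

**Lemma 2.** *Let $(\eta_k)$ satisfy (1). Let $\alpha\neq0$ and $\beta$ be nonnegative Radon measures on $\Sigma$, and put*
$$
J(u,v)=\int\langle\nabla u,\nabla v\rangle\,da_f-\int uv\,d\alpha
$$
*for smooth $u,v$, at least one of which has compact support. Suppose that $J(u,u)\ge\int u^2d\beta$ for all mean-zero $u\in C_c^\infty(\Sigma)$. If $z\in C^\infty(\Sigma)$ satisfies*
$$
J(z,v)=0\ \text{ for all }v\in C_c^\infty(\Sigma),\qquad \varepsilon_k:=\int z^2|\nabla\eta_k|^2da_f\to0,
$$
*then $\int z^2d\beta=0$.*

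*Proof.* Since $\alpha\ne0$, (1) gives $J(\eta_j,\eta_j)<0$ for some $j$. Fix the multiple $w$ of $\eta_j$ with $\int w\,da_f=1$. Then $J(w,w)<0$, and
$$
u_k=\eta_kz-m_kw,\qquad m_k=\int\eta_kz\,da_f,
$$
has compact support and mean zero.

For large $k$ we have $\eta_k=1$ near $\operatorname{supp}w$, so $J(\eta_kz,w)=J(z,w)=0$. The identity $|\nabla(\eta z)|^2=\langle\nabla z,\nabla(\eta^2z)\rangle+z^2|\nabla\eta|^2$ gives $J(\eta_kz,\eta_kz)=J(z,\eta_k^2z)+\varepsilon_k=\varepsilon_k$. Therefore
$$
0\le\int u_k^2\,d\beta\le J(u_k,u_k)=\varepsilon_k-m_k^2\,|J(w,w)| .
$$
It follows that $m_k\to0$ and $\int u_k^2\,d\beta\to0$. Thus $u_k\to z$ pointwise, and Fatou's lemma gives $\int z^2d\beta=0$. ∎

**Lemma 3.** *For every $v\in C_c^\infty(\Sigma)$ we have $\int\langle\nabla\varphi,\nabla v\rangle\,da_f=\int\varphi v\,d\mu$.*

*Proof.* Let $T=X-\varphi N$ be the tangential part of $X$. Since $DX=0$, we have $\nabla\varphi=AT$ and $\nabla T=-\varphi A$. The contracted Codazzi equation $\operatorname{div}A=d(\operatorname{tr}A)+\mathrm{Ric}(\cdot,N)$ and the constancy of $h$ give, respectively,
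$$
\begin{aligned}
\Delta\varphi&=T(\operatorname{tr}A)+\mathrm{Ric}(T,N)-|A|^2\varphi,\\
0=Th&=T(\operatorname{tr}A)+D^2\psi(T,N)+\langle\nabla\psi,\nabla\varphi\rangle .
\end{aligned}
$$
Subtracting, and using $\mathrm{Ric}_f(X,N)=c\varphi$, we get
$$
\Delta_f\varphi=\mathrm{Ric}_f(T,N)-|A|^2\varphi=-q\varphi .
$$

Along $\partial\Sigma$ the inner conormal is $\nu$, and $T$ is tangent to $\partial\Sigma$ because $X,N\perp\nu$. Also $\mathrm{II}(N,X)=\langle\nu,D_NX\rangle=0$. Differentiating $\langle N,\nu\rangle=0$ along $T$ therefore gives
$$
\partial_\nu\varphi=\langle AT,\nu\rangle=\mathrm{II}(T,N)=-\mathrm{II}(N,N)\,\varphi .
$$
Integration by parts against the compactly supported function $v$ proves the lemma. ∎

**Proof of Theorem 1.** If (2) fails, then $\mu\ne0$. Apply Lemma 2 with
$$
\alpha=\mu,\qquad \beta=c\,da_f,\qquad z=\varphi .
$$
Its hypotheses hold by (3), Lemma 3, and (1) together with $|\varphi|\le1$. Hence $\varphi\equiv0$, that is, $X$ is tangent to $\Sigma$. ∎

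## 3. Supplement: the tangent case

Rosales removes the first alternative for cylinders $\Omega\times\mathbb R$ [9, Theorem 4.1]. He splits $\Sigma$ as a product and uses the sharp Gaussian Poincaré constant. We recover this result without either step, by interchanging the two measures in Lemma 2. The function $z$ is now the height function, which is also used for split Gaussian clusters by Milman and Neeman [7]; see the survey [5].

**Theorem 4.** *Under the hypotheses of Theorem 1, $\Sigma$ is connected, has finite weighted area, and satisfies (2).*

*Proof. Connectedness.* Suppose that $\Sigma$ is the disjoint union of nonempty open sets $\Sigma_1,\Sigma_2$. For large $j$, both functions $u=\eta_j\mathbf 1_{\Sigma_i}$ satisfy $\int|\nabla u|^2da_f<c\int u^2da_f$. Their supports are disjoint, so every nonzero linear combination satisfies this too. One such combination has mean zero, contradicting (3).

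*Finite area.* Suppose that the area is infinite. For fixed $j$, the numbers $b_k=\int\eta_j\,da_f\big/\int\eta_k\,da_f$ tend to $0$. Apply (3) to $\eta_j-b_k\eta_k$ and let $k\to\infty$. By (1) and Fatou's lemma, $\int|\nabla\eta_j|^2da_f\ge c\int\eta_j^2\,da_f$. This is false for large $j$.

*Rigidity.* By Theorem 1 we may assume that $X$ is tangent to $\Sigma$. Put $t=-\langle D\psi,X\rangle/c$. Since $X$ is parallel, $\mathrm{Ric}(X,\cdot)=0$, so (H) gives $Dt=X$. On $\Sigma$ we thus have
$$
\nabla t=X,\qquad \Delta_ft=-ct,\qquad \partial_\nu t=0 .
$$
Hence $\int\langle\nabla t,\nabla v\rangle\,da_f=c\int tv\,da_f$ for all $v\in C_c^\infty(\Sigma)$.

Since $t$ may be unbounded, we adjust the cutoffs. Pass to a subsequence and relabel so that $k^2\int|\nabla\eta_k|^2da_f\to0$. Fix $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$, and put $\tilde\eta_k=\chi(t/k)\,\eta_k$. On its support $1+t^2\le5k^2$, so
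$$
\int(1+t^2)|\nabla\tilde\eta_k|^2da_f\le10k^2\int|\nabla\eta_k|^2da_f+10\|\chi'\|_\infty^2\int_{\{|t|\ge k\}}da_f\longrightarrow0 .
$$
Lemma 2 now applies with the cutoffs $\tilde\eta_k$ and
$$
\alpha=c\,da_f,\qquad\beta=\mu,\qquad z=t .
$$
It gives $\int t^2d\mu=0$. The field $X$ is tangent to both $\Sigma$ and $\partial\Sigma$, and $Xt=1$. So $\{t=0\}$ is null for both $da_f$ and $dl_f$, and therefore $\mu=0$. ∎

## Appendix. Stable sets have stable boundaries

We include this standard reduction so that no statement of [9] is assumed.

Let $E\subset M$ be open and of finite weighted perimeter, with $\overline{\partial E\cap\operatorname{int}M}=\Sigma\cup\Sigma_0$ as in Section 1. Let $N$ point into $E$. For a smooth compactly supported field $Z$ tangent to $\partial M$, with flow $\phi_s$, let $P(s)$ and $V(s)$ be the weighted interior perimeter and weighted volume of $\phi_s(E)$. In [9], $E$ is *weighted stable* if $P'(0)=0$ and $P''(0)\ge0$ whenever $V$ is constant near $0$.

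We use only fields supported away from $\Sigma_0$. Put $u=\langle Z,N\rangle$, and let $\nu_\Sigma$ be the inner conormal of $\partial\Sigma$. The first variation formulas [3, Lemma 3.2] are
$$
V'(0)=-\int_\Sigma u\,da_f,\qquad P'(0)=\int_\Sigma hu\,da_f-\int_{\partial\Sigma}\langle Z,\nu_\Sigma\rangle\,dl_f .
$$
If $h$ is constant and $\nu_\Sigma=\nu$, the second variation formula [3, Proposition 3.5] is $(P+hV)''(0)=I(u)$.

Suppose that $u\not\equiv0$ has mean zero. We can then make the flow preserve the volume of $E$ without changing $Z$ on $\Sigma$. Near an interior point where $u<0$, choose coordinates $(x,r)$ with $Z=\partial_r$ and $E=\{r<0\}$, and fix a bump function $b(x)\ge0$. By the implicit function theorem, replacing the local piece $\{r<s\}$ of $\phi_s(E)$ by $\{r<s+\tau(s)b(x)\}$ restores the volume, for a smooth function $\tau$ with $\tau(0)=\tau'(0)=0$. Cut $\tau$ off outside a sufficiently small interval around $0$. Then $\Psi(x,r)=(x,r+\tau(r)b(x))$ extends by the identity to a diffeomorphism of $M$, with $\Psi(E)=E$ and $d\Psi=\mathrm{id}$ along $\Sigma$. The field $\Psi_*Z$ equals $Z$ on $\Sigma$. Its flow takes $E$ to $\Psi(\phi_s(E))$, whose volume is constant for small $s$.

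Now let $E$ be weighted stable. Fields supported in $\operatorname{int}M$ show that $h$ is constant. Any $Z$ can be modified in $\operatorname{int}M$ so that $u\not\equiv0$ has mean zero. Hence the boundary term in $P'(0)$ vanishes for all $Z$, which gives $\nu_\Sigma=\nu$. Finally, for each nonzero mean-zero $u\in C_c^\infty(\Sigma)$, the field $uN$ extends to a field $Z$ as above, and the corrected flow gives $I(u)=P''(0)\ge0$. Thus $\Sigma$ is stable.

## References

1. H. Alencar and A. Rocha, *Stability and geometric properties of constant weighted mean curvature hypersurfaces in gradient Ricci solitons*, Ann. Global Anal. Geom. 53 (2018), 561–581. See also arXiv:1701.00373.
2. L. Barbosa and P. Bérard, *Eigenvalue and "twisted" eigenvalue problems, applications to CMC surfaces*, J. Math. Pures Appl. 79 (2000), 427–450.
3. K. Castro and C. Rosales, *Free boundary stable hypersurfaces in manifolds with density and rigidity results*, J. Geom. Phys. 79 (2014), 14–28.
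4. T. H. Colding and W. P. Minicozzi II, *Generic mean curvature flow I: generic singularities*, Ann. of Math. 175 (2012), 755–833.
5. E. Milman, *Multi-bubble isoperimetric problems*, arXiv:2510.07078.
6. M. McGonagle and J. Ross, *The hyperplane is the only stable, smooth solution to the isoperimetric problem in Gaussian space*, Geom. Dedicata 178 (2015), 277–296.
7. E. Milman and J. Neeman, *The Gaussian double-bubble and multi-bubble conjectures*, Ann. of Math. 195 (2022), 89–206.
8. C. Rosales, *Isoperimetric and stable sets for log-concave perturbations of Gaussian measures*, Anal. Geom. Metr. Spaces 2 (2014), 328–358.
9. C. Rosales, *Stable and isoperimetric regions in some weighted manifolds with boundary*, Nonlinear Anal. 205 (2021), 112217. Statement numbers refer to arXiv:2007.13107.
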